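\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Zero mean curvature surfaces with prescribed lattice]
{Embedded triply periodic zero mean curvature surfaces of mixed type
with prescribed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the embedded triply periodic zero mean curvature surfaces of mixed type and genus three in the Lorentz-Minkowski 3-space $\R^3_1$. We show that every torus $\R^3_1/\Gamma$, with at most four exceptions up to homothety, contains such a surface. For each odd genus greater than three there are no exceptions.
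\end{abstract}
\maketitle

\section{Introduction}
Two basic questions about a class of triply periodic surfaces are what its simplest members are and which lattices occur. For embedded minimal surfaces in Euclidean space, Meeks \cite{M} found a five-parameter family of genus three, and Traizet \cite{T} showed that every flat 3-torus contains examples of every genus at least three. We take up both questions for zero mean curvature (ZMC) surfaces of mixed type in $\R^3_1$. By this we mean connected real analytic surfaces that have both spacelike and timelike points, and whose mean curvature vanishes at all such points.

Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY} obtained a one-parameter family of embedded examples of genus three by extending maximal surfaces across fold singularities. Fujimori \cite{F} added a second one-parameter family, leaving its embeddedness open. The lattices of both families have a rotational symmetry about a timelike axis.

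Our first result needs no symmetry. Let $\D\subset\C$ be the open unit disc. A \emph{homothety} is an isometry of $\R^3_1$ followed by a dilation.

\begin{introtheorem}\label{th:A}
For each set $a$ of four distinct points of $\D$, the maximal surface defined by \eqref{eq:data} extends analytically to a closed orientable embedded ZMC surface $S_a\subset\R^3_1/\Gamma_a$ of mixed type and genus three. Every such surface, in any torus $\R^3_1/\Gamma$, is homothetic to some $S_a$. Moreover, $S_a$ and $S_{a'}$ are homothetic if and only if a hyperbolic isometry of $\D$ takes $a$ to $a'$.
\end{introtheorem}

So the moduli space is connected and five-dimensional. The family in \cite{FRUYY} is $a=\{z^4=-s^4\}$, $0<s<1$. The family in \cite{F} is $a=\{0\}\cup\{z^3=-s^3\}$, and is therefore embedded.

Our main result prescribes the lattice. Put $Q(v)=-\langle v,v\rangle$, a form of signature $(+,-,-)$. A lattice $\Gamma$ is \emph{rational} if a positive multiple of $Q$ is integer valued on $\Gamma$.

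\begin{introtheorem}\label{th:B}
Let $\Gamma\subset\R^3_1$ be a lattice. Suppose that in no basis of $\Gamma$ is $Q$ a positive multiple of one of the forms
\begin{equation}\label{eq:four}
xy-z^2,\qquad 2xy-z^2,\qquad 3xy-z^2,\qquad 4x^2-4y^2-z^2 .
\end{equation}
Then $\R^3_1/\Gamma$ contains a closed orientable embedded ZMC surface of mixed type and genus three. If $\Gamma$ is not rational, it contains infinitely many non-congruent ones.
\end{introtheorem}

\begin{introcorollary}\label{co:C}
For every lattice $\Gamma$ and every odd $g\ge5$, the torus $\R^3_1/\Gamma$ contains a closed orientable embedded ZMC surface of mixed type and genus $g$.
\end{introcorollary}

We have not been able to decide whether the four tori in \eqref{eq:four} contain a surface of genus three.

To prove Theorem~\ref{th:B}, we express the degree of the map $a\mapsto\Gamma_a$ through the number of lattice points in an ellipse. The family of \cite{FRUYY} shows that this degree is not always zero. This gives three criteria for existence, and an argument from the geometry of numbers shows that a rational lattice failing all three must appear in \eqref{eq:four}.

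\section{Maximal surfaces with fold singularities}\label{sec:max}
In this section we construct the spacelike part of $S_a$. We write vectors as $v=(t,x,y)=(t,\zeta)$ with $\zeta=x+iy$, so that $Q(v)=t^2-|\zeta|^2$. We put $\hat v=\zeta$ and $N(\theta)=(1,e^{i\theta})$. \emph{Causal}, \emph{null} and \emph{timelike} vectors are always non-zero and future pointing. A linear form is \emph{timelike} if it is positive on all causal vectors.

For $a=\{a_1,\dots,a_4\}\subset\D$, let $M_a$ be the double cover of $\overline{\D}$ given by the first equation in
\begin{equation}\label{eq:data}
w^2=\prod_{j=1}^4(z-a_j)(1-\bar a_jz),\qquad
\Phi=C\Bigl(z,\frac{z^2+1}{2},\frac{z^2-1}{2i}\Bigr)\omega,\qquad
\omega=\frac{dz}{iw},
\end{equation}
where $C>0$. It is a torus with two boundary circles, and $\omega$ is holomorphic without zeros on it. By the Weierstrass-type formula \cite{K}, $f=\Re\int\Phi$ is a multi-valued spacelike maximal immersion of the interior. We integrate from a branch point, so that $(z,w)\mapsto(z,-w)$ changes $f$ into $-f$.

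On the boundary, $z=e^{i\theta}$ and $w=\pm z^2\prod|z-a_j|$. On the circle with the plus sign,
\[
\Phi=N(\theta)\,d\mu,\qquad d\mu=\frac{C\,d\theta}{\prod_j|e^{i\theta}-a_j|}.
\]
There $f$ is a null curve $\gamma(\theta)$ with $\gamma(\theta+2\pi)=\gamma(\theta)+P$, where $P=P_a=\int N\,d\mu$ is timelike. Let $\Gamma_a$ be the group of periods of $f$.

Moving $a$ by an automorphism of $\D$ changes $\Phi$ by a positive multiple of the corresponding element of $SO^+(2,1)$. So, up to homothety, we can arrange that $P=(1,0,0)$. We then call the data \emph{normalized}. In that case $\mu$ is a probability measure with barycenter $0$, and $\hat\gamma$ bounds a strictly convex open set $H\subset\C$ of perimeter $1$.

Consider the real analytic map
\begin{equation}\label{eq:series}
\Psi(\theta,r)=\sum_{k\ge0}\frac{\gamma^{(2k)}(\theta)}{(2k)!}\,r^k
\qquad(|r|\text{ small}).
\end{equation}
We have $\Psi(\theta,-\tau^2)=\Re\gamma(\theta+i\tau)$, which is the value of $f$ at $z=e^{i\theta-\tau}$.

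\begin{lemma}\label{lm:graph}
For normalized data, the periods map $H_1(M_a,\Z)$ isomorphically onto a lattice $\Gamma_a$, in which $P$ is primitive. The closures of $H$ and $-H$ embed disjointly in the torus $T=\C/\hat\Gamma_a$, and $\hat f$ maps $M_a$ homeomorphically onto $T\setminus(H\cup-H)$. The four branch points go to the four points of $\frac12\hat\Gamma_a/\hat\Gamma_a$, and $f$ takes values in $\frac12\Gamma_a$ there.
\end{lemma}

\begin{proof}
We have $d\hat f=\frac C2(\bar\omega+z^2\omega)$, so $\hat f$ is a local diffeomorphism where $|z|<1$. Since $\hat\gamma'$ and $\hat\gamma''$ are independent, $\hat\Psi$ is a local diffeomorphism along $r=0$, and it takes the side $r<0$ to the outside of $H$. Attach copies of $\pm\overline H$ to the two boundary circles. We get a closed surface with charts in $\C$ whose transition maps are translations. By compactness this flat surface is complete, so it is the quotient of $\C$ by its holonomy group $\hat\Gamma_a$. Its first homology group is $H_1(M_a,\Z)$ divided by a boundary circle, whose period is $P$. This gives the first two assertions. The last one holds because $f\equiv-f$ modulo $\Gamma_a$ at a branch point.
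\end{proof}

We call $\pm H$ and their translates by $\hat\Gamma_a$ the \emph{holes}. Outside the holes the surface is locally a graph $t=h(x,y)$ with $|\nabla h|<1$.

\section{Analytic extensions and the classification}\label{sec:ext}
In this section we prove Theorem~\ref{th:A}. For a curve with $\gamma'=\rho N$, where $\rho$ has no zeros, we set
\[
g(u,v)=\tfrac12\bigl(\gamma(u)+\gamma(v)\bigr).
\]
This is a timelike ZMC immersion where $u-v\notin2\pi\Z$, and $\Psi(\theta,\sigma^2)=g(\theta+\sigma,\theta-\sigma)$. Its tangent plane is spanned by $N(u)$ and $N(v)$. It is the kernel of the linear form
\begin{equation}\label{eq:conormal}
\lambda(u,v)=t\cos\frac{u-v}2-\Re\bigl(e^{-i(u+v)/2}\zeta\bigr),
\end{equation}
which is non-zero for all $(u,v)\in\R^2$.

\begin{lemma}\label{lm:embedded}
In $\R^3_1/\Gamma_a$, the two sheets $f(M_a)$ and $f(M_a)+P/2$ and the two annuli $\pm g(\{0\le u-v\le2\pi\})$ form a closed orientable embedded ZMC surface $S_a$ of genus three. Its preimage $\tilde S_a\subset\R^3_1$ is connected and meets each of its own translates.
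\end{lemma}

\begin{proof}
We may assume that the data are normalized. Since $g(u+2\pi,v)=g(u,v)+P/2$, the annulus $g$ runs from $\gamma$ to $\gamma+P/2$. The immersions $\pm\Psi$ and $\pm\Psi+P/2$ join the four pieces analytically.

By Lemma~\ref{lm:graph}, the sheets are disjoint graphs over $T\setminus(H\cup-H)$. The open annuli lie over $\pm H$. To see that they are embedded we use the chord argument of \cite[Section 4]{FRUYY}. Parametrize $\gamma$ by its height. The annulus becomes $\frac12(\gamma(\alpha+\beta)+\gamma(\alpha-\beta))$, with $\alpha\in\R/\Z$ and $0<\beta<\frac12$, and its height is $\alpha$. For fixed $\alpha$ the chords of $H$ with ends $\hat\gamma(\alpha\pm\beta)$ are disjoint, so their midpoints are distinct.

The coefficient of $t$ in \eqref{eq:conormal} has opposite signs on the two boundary curves of the annulus. So $S_a$ has a co-orientation that points up on one sheet and down on the other. Its Euler characteristic is $2\chi(M_a)=-4$.

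The preimage is connected by the definition of $\Gamma_a$, so it divides $\R^3_1$ into two regions. These are preserved by $\Gamma_a$ and exchanged by $P/2$. Hence $S_a$ divides the torus into two regions of equal volume. If a translate of $S_a$ missed $S_a$, one of its two regions would contain the closure of one of those of $S_a$, which is impossible.
\end{proof}

Near a lightlike point, a ZMC surface is a graph $t=h(x,y)$ with
\begin{equation}\label{eq:zmc}
(1-h_y^2)h_{xx}+2h_xh_yh_{xy}+(1-h_x^2)h_{yy}=0 .
\end{equation}
The point is \emph{degenerate} if it is a critical point of $|\nabla h|^2$.

\begin{fact}[\cite{G}, \cite{Kl}; see also \cite{FK2}, \cite{UY}]\label{fc:light}
Let $p$ be a lightlike point of a real analytic ZMC surface.
\begin{enumerate}
\item If $p$ is degenerate, the surface contains a null segment through $p$ that consists of lightlike points.
\item Otherwise the lightlike points near $p$ form an analytic null curve $\gamma$ with $\gamma'$ and $\gamma''$ independent, and the surface near $p$ is the image of \eqref{eq:series}.
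\end{enumerate}
\end{fact}

\begin{lemma}\label{lm:nondeg}
A closed embedded ZMC surface of mixed type in $\R^3_1/\Gamma$ has no degenerate lightlike points.
\end{lemma}

\begin{proof}
Suppose it has one. By Fact~\ref{fc:light} and analyticity, the lifted surface contains a whole null line, along which the tangent plane is constant. As in \cite{FK1}, we write the surface along this line as $t=y+\sum_{k\ge2}c_k(y)x^k$. If $c_m$ is the first non-constant coefficient, the terms of order $x^m$ in \eqref{eq:zmc} give
\[
c_m''+4(m-1)c_2c_m'=0 .
\]
So $c_m'$ has no zeros and $c_m$ is strictly monotone. But a line in a torus is recurrent and the surface is compact and embedded, so $c_m(y_k)\to c_m(0)$ for some $y_k\to\infty$. Hence all $c_k$ are constant. The null vector $(1,0,1)$ is then tangent to the surface on an open set, and so everywhere. This excludes spacelike points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
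Existence is Lemma~\ref{lm:embedded}. The set $a$ consists of the branch values of the Gauss map of the spacelike part, viewed as a map to the hyperbolic plane. Together with the behavior of \eqref{eq:data} under automorphisms of $\D$ and under conjugation, this gives the last assertion.

Now let $S\subset\R^3_1/\Gamma$ be any surface as in the theorem. Let $\tilde S$ be its preimage, and $\Lambda\supset\Gamma$ the group of translations preserving $\tilde S$. By Lemma~\ref{lm:nondeg}, the lightlike points of $S$ form finitely many closed curves. Lift one of them to $\gamma:\R\to\tilde S$ with $\gamma'=\rho N$. By analytic continuation, $g(\R^2)\subset\tilde S$, and $\lambda(u,v)$ annihilates the tangent plane of $\tilde S$ at $g(u,v)$.

In particular, $\gamma_1(u)=g(u,u-2\pi)$ is again a curve of lightlike points, with $\gamma_1'=\rho_1N$ and $\rho_1(u)=\frac12(\rho(u)+\rho(u-2\pi))$. The timelike points near it are parametrized by the corresponding map $g_1$. Comparing tangent planes, we find $g(u,v-2\pi)=g_1(u,v)$ when $|u-v|$ is small. So $\rho=\rho_1$, that is, $\rho$ is $2\pi$-periodic. Hence
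\[
\gamma(\theta+2\pi)=\gamma(\theta)+P_\gamma,\qquad g(u+2\pi,v)=g(u,v)+P_\gamma/2
\]
with $P_\gamma\neq0$. The surfaces $S$ and $S+P_\gamma/2$ share an open set, so $P_\gamma/2\in\Lambda$. Since $\lambda(u+2\pi,v)=-\lambda(u,v)$ and $S$ is orientable, $P_\gamma/2\notin\Gamma$. The group $\Lambda$ is discrete, because the tangent plane of $g$ locally determines $(u,v)$. Thus $S$ covers $S'=\tilde S/\Lambda$ with degree at least two.

Every component of the timelike part of $S'$ borders on some $\gamma$. It is then finitely covered by the annulus $\{0<u-v<2\pi\}/(2\pi,2\pi)\Z$, so its Euler characteristic is zero.

Let $W$ be the closure of a component of the spacelike part of $S'$. With the boundary coordinates $\theta+i\tau$, $\tau\ge0$, it is a bordered Riemann surface. Its Weierstrass form is $(G,\frac{G^2+1}2,\frac{G^2-1}{2i})\,\omega'$, where $|G|<1$ in the interior, $G=e^{i\theta}$ on the boundary, and $\omega'$ has no zeros. Since $P_\gamma\in\Lambda$, the map $G$ has degree one on each boundary circle. So its degree $d$ is the number of these circles. The form $G\omega'$ has $d$ zeros and is real and non-zero along $\partial W$, which gives $\chi(W)=-d$. The periods $\pm P_\gamma$ of the boundary circles add up to zero, so $d\ge2$.

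As $\chi(S)=-4$, we must have $d=2$. Then $G$ has four branch values $a_j$, and $W=M_a$. The holomorphic function $\omega'/\omega$ is real on the boundary, hence constant. After a homothety, $\tilde S_a$ is therefore a component of $\tilde S$. The components of $\tilde S$ are translates of one another, so $\tilde S=\tilde S_a$ by Lemma~\ref{lm:embedded}. An element of $\Gamma$ preserves the co-orientation, and hence each sheet. It induces an automorphism of $M_a$ that preserves $\Phi$, which is the identity. So $\Gamma\subset\Gamma_a$, and the Euler characteristics show that $\Gamma=\Gamma_a$.
\end{proof}

\section{Surfaces with a prescribed lattice}\label{sec:lattice}
Let $P$ be a primitive timelike vector of a lattice $\Gamma$. We say that $(\Gamma,P)$ is \emph{realized} if it is homothetic to some $(\Gamma_a,P_a)$. Let $\Gamma^+$ be the set of causal vectors of $\Gamma$, and $\Gamma^*$ the lattice of linear forms that are integer valued on $\Gamma$. We call $P$ \emph{indecomposable} if it is not a sum of two elements of $\Gamma^+$, and we set
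\[
\nu(P)=\#\{\xi\in\Gamma^*\,;\,\xi\text{ is timelike},\ \xi(P)=1\}.
\]
The proof of the following proposition is postponed to Section~\ref{sec:degree}.

\begin{proposition}\label{pr:key}
Suppose that $\Gamma$ is rational, or that no $\xi\in\Gamma^*$ with $\xi(P)=1$ has a lightlike kernel. Then $(\Gamma,P)$ is realized in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\nu(P)\ge2$.
\item $\nu(P)=0$ and $P$ is indecomposable.
\item $P=n_1+n_2+Y$ for a basis $n_1,n_2,Y$ of $\Gamma$ such that $n_1,n_2$ are null, $Y$ is spacelike, and $Y+n_1$, $Y+n_2$ are causal.
\end{enumerate}
\end{proposition}

In the next two lemmas we assume that $\Gamma$ is rational and that no $P\in\Gamma$ satisfies (a), (b) or (c). We study the convex hull of $\Gamma^+$ in the manner of Voronoi's theory of perfect forms. Let $\mathcal K$ be the closed convex set of linear forms $\ell$ with $\ell\ge1$ on $\Gamma^+$. If the convex hull of $\{v\in\Gamma^+;\,\ell(v)=1\}$ is two-dimensional for some $\ell\in\mathcal K$, we call it a \emph{facet}.

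\begin{lemma}\label{lm:facet}
Facets exist and are compact polygons. Each edge of a facet lies on a second facet, on the other side of the plane spanned by the edge. The form $\ell$ of a facet is timelike and belongs to $\Gamma^*$. The lattice points on the boundary of a facet are its vertices, and they are null.
\end{lemma}

\begin{proof}
Each $\ell\in\mathcal K$ is non-negative on causal vectors. Suppose its kernel is lightlike. If $\ell(\Gamma)$ is discrete, the kernel is a rational plane. Its null direction is then rational, so $\ell$ vanishes somewhere on $\Gamma^+$. If $\ell(\Gamma)$ is dense, a sufficiently wide disc in $\ker\ell$, thickened by any given amount, maps onto the torus $\R^3_1/\Gamma$. The set of timelike vectors with $\frac14<\ell<\frac34$ contains such a thickened disc, and so it meets $\Gamma$. Both cases are impossible, so $\ell$ is timelike. It follows that $\mathcal K$ is locally defined by finitely many of its inequalities.

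Given $\ell\in\mathcal K$ whose minimal vectors $\{v\in\Gamma^+;\,\ell(v)=1\}$ do not span $\R^3_1$, choose $\ell'\neq0$ vanishing on a timelike plane that contains them. The ray $\ell+s\ell'$, $s\ge0$, leaves $\mathcal K$, and its last point in $\mathcal K$ has a new minimal vector, on which $\ell'<0$. Repeating this step gives a facet. The same step, with $\ell'$ vanishing on an edge and non-negative on the facet, gives the second facet.

Let $v_1,v_2,v_3\in\Gamma$ span a triangle in a facet that has no other lattice points. If they are not a basis, there is $P=\sum s_iv_i\in\Gamma^+$ with $0\le s_i<1$. If $s_3=0$, then $P$ and $v_1+v_2-P$ both lie in $\Gamma^+$, so $\ell(P)=1$ and $P$ lies in the triangle, which is excluded. So all $s_i$ are positive, and $\ell>1$ at both $P$ and $v_1+v_2+v_3-P$. Thus $1<\sum s_i<2$. The upper bound makes $P$ indecomposable. The lower bound gives $\xi(P)>1$ for all timelike $\xi\in\Gamma^*$. This is case (b). Hence the $v_i$ are a basis and $\ell\in\Gamma^*$.

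A timelike lattice point on an edge would now satisfy (a). Since the interior points of an edge are timelike, the last assertion follows.
\end{proof}

\begin{lemma}\label{lm:list}
In some basis of $\Gamma$, the form $Q$ is a positive multiple of one of \eqref{eq:four}.
\end{lemma}

\begin{proof}
Let $n_1n_2$ be an edge of a facet $F$ with form $\ell$. Choose $X\in F$ such that $n_1,n_2,X$ is a basis of $\Gamma$. With $B=Q(n_1+n_2)$ we can write
\begin{equation}\label{eq:normal}
Q(xn_1+yn_2+zX)/B=(x+\alpha z)(y+\beta z)-cz^2,\qquad \alpha,\beta,c>0 .
\end{equation}
The product $B^3c$ is four times the determinant of $Q$, so it does not depend on the edge. Since $\ker\ell$ is spacelike,
\begin{equation}\label{eq:space}
(\alpha+\beta-1)^2<4c .
\end{equation}

We claim that $\alpha,\beta\le1$. Suppose $\alpha>1$. The vector $Y=X-n_1+kn_2$ is spacelike for $k=0$ and timelike for large $k$. For the last integer $k$ at which it is spacelike we are in case (c). The same argument applies to $\beta$.

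The second facet $F'$ on this edge gives $X'$ and $\alpha',\beta'\in(0,1]$, with the same $c$. The vector $X+X'=(\alpha+\alpha')n_1+(\beta+\beta')n_2$ has integer coefficients. Their sum $\ell(X+X')$ is at least $3$, because $X'\notin F$. By \eqref{eq:space}, this gives $c>1/16$ for every edge. After exchanging $n_1$ and $n_2$ if necessary, we have $\alpha=\alpha'=1$, and either $\beta=\beta'=1$ or $\beta+\beta'=1$.

On the plane $\ell=1$ we use the integer coordinates $(j,z)$, where $j=x+z$. Then $n_2=(0,0)$, $n_1=(1,0)$, and
\[
Q/B=j(1-j+\beta z)-cz^2 .
\]
If $F$ has a point with $j\ge2$, the discriminant in $z$ shows that
\begin{equation}\label{eq:column}
\beta^2\ge2c .
\end{equation}
Let $n_2n_3$ be the other edge of $F$ at $n_2$. We have $Q(n_2+n_3)=Bj(n_3)$, so the constant $c$ of that edge is $c/j(n_3)^3$. If $j(n_3)\ge2$, this is at most $1/16$ by \eqref{eq:column}, which is impossible. So $n_3=(1,p)$, where $p=\beta/c$ is a positive integer. Likewise $p'=\beta'/c$ is a positive integer.

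If $\beta=1$, then $c=1/p$, and $p\le3$ by \eqref{eq:space}. So \eqref{eq:normal} gives one of the first three forms.

Otherwise $c=1/m$ with $m=p+p'$, and on the plane of $F$ we have
\begin{equation}\label{eq:ellipse}
mQ/B=z(pj-z)-mj(j-1).
\end{equation}
Suppose $F$ has no point with $j\ge2$. Then $n_1n_3$ is an edge, so $p=1$ and $n_3=X$. For this edge and the third vertex $n_2$, the coefficients $\alpha,\beta$ in \eqref{eq:normal} both equal $m>1$, contrary to the claim above. So \eqref{eq:column} holds for $F$, and similarly for $F'$. Together with \eqref{eq:space}, this gives $2m\le p^2,\,p'^2<4m$. Exchanging $F$ and $F'$ if necessary, we are left with
\[
(p,m)=(4,8),\ (5,10),\ (6,11),\ (6,12),\ (6,13),\ (7,14).
\]
On the line $z=3j-4$, the right side of \eqref{eq:ellipse} is
\[
(3p-9-m)j^2+(24-4p+m)j-16 .
\]
In the last five cases its discriminant is $-60,-7,-48,-87,-28$ respectively, so $F$ lies in $\{z\ge3j-3\}$. The point $(2,3)$ is on the boundary of this half-plane, and \eqref{eq:ellipse} takes the values $1,5,3,1,5$ there. It is thus a timelike boundary point of $F$, contrary to Lemma~\ref{lm:facet}. In the first case $\beta=\frac12$ and $c=\frac18$, and \eqref{eq:normal} becomes
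\[
8Q/B=4(j+y)^2-4y^2-(z-2j)^2 .\qedhere
\]
\end{proof}

For the remaining lattices we use a theorem of Dani and Margulis.

\begin{fact}[\cite{DM}; see also \cite{B}]\label{fc:DM}
If $\Gamma\subset\R^3_1$ is not rational, its $SO(2,1)$-orbit is dense in the space of lattices of the same covolume.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The rational case follows from Proposition~\ref{pr:key} and Lemma~\ref{lm:list}. Let $\Gamma$ be not rational. If $R>1$ and $R^2\notin\Z$, the lattice $\Z\times R\Z^2$ with $P=(1,0,0)$ has $\nu(P)\ge5$, and no integral form with $\xi(P)=1$ has a lightlike kernel. These conditions are open. By Fact~\ref{fc:DM} and Proposition~\ref{pr:key}, there are realized pairs $(\Gamma,P)$ with $Q(P)^{3/2}/\operatorname{vol}(\R^3_1/\Gamma)$ arbitrarily close to $R^{-2}$. Since $Q(P)$ is a congruence invariant of the surface, we obtain infinitely many non-congruent surfaces.
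\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:C}]
Let $g=2k+1$, $k\ge2$. If $\Gamma$ has index $k$ in $\Gamma_a$, then $\tilde S_a/\Gamma$ is connected and has genus $g$. So we need a lattice $\Gamma'\supset\Gamma$ of index $k$ that is not in the list \eqref{eq:four}. We may assume that $\Gamma$ is rational and, by enlarging it in steps, that $k$ is prime.

Scale $Q$ to be a primitive integral form on $\Gamma$, and let $\delta(\Gamma)\in\Z$ be four times its determinant. The forms \eqref{eq:four} have $\delta=1,4,9,64$. Choose $v\in\Gamma$ with $k\nmid Q(v)$, and put $\Gamma'=\Gamma+\Z v/k$. Then $k^2Q$ is primitive and integral on $\Gamma'$, and $\delta(\Gamma')=k^4\delta(\Gamma)$. We are done unless $k=2$ and $4Q$ is the form $4x^2-4y^2-z^2$ on $\Gamma'$. In that case $\Gamma$ is the sublattice where $z$ is even, so $Q$ takes the value $1$ on $\Gamma$. We choose $v$ again, with $Q(v)=1$. On the new $\Gamma'$ the form $4Q$ takes the value $1$, whereas $4x^2-4y^2-z^2\not\equiv1\pmod4$.
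\end{proof}

\section{Limits of the surfaces}\label{sec:limits}
In this section we determine how the surfaces can degenerate. All data are normalized. We begin with an obstruction.

\begin{lemma}\label{lm:gap}
Let $A\in\Gamma_a$, with $\hat A$ primitive in $\hat\Gamma_a$. If a line parallel to $\hat A$ misses the closed holes, then the period $A+jP$ of the corresponding loop in $M_a$ is spacelike. In particular, there is no such line if $A$ and $P-A$ are causal.
\end{lemma}

\begin{proof}
Along the line the height has slope less than $1$ in absolute value. If $A$ and $P-A$ are causal, no $A+jP$ with $j\in\Z$ is spacelike.
\end{proof}

We now take a sequence of normalized data, indexed by $k$, with $a_j\to b_j\in\overline{\D}$. We often omit the index $k$.

If all $b_j$ lie in $\D$, then $C$ and the area of $H$ have positive limits. If moreover two $b_j$ coincide, then $\int(1-|z|^4)|\omega|^2\to\infty$, so the area $|T|$ of $T$ tends to infinity.

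Suppose from now on that some $|b_j|=1$. Then $C\to0$. After passing to a subsequence, $\mu$ converges to a measure $\mu_\infty$ supported at the $b_j$ on the unit circle. Its barycenter is $0$, so it has at least two atoms. Up to translation, $\gamma$ converges to the null polygon with edges $\mu_\infty(\{b\})(1,b)$, and $H$ converges to a convex polygon or a segment.

Let $U\subset\overline{\D}$ be a closed piecewise smooth disc that meets the unit circle in an arc $I$, possibly empty. Assume that the closure of $\partial U\setminus I$ contains no $b_j$. Lift $\partial U$ to $M_a$, starting with $I$ on the circle that is mapped to $\gamma$. Then
\begin{equation}\label{eq:cut}
\Re\int_{\partial U}\Phi=\int_IN\,d\mu+O(C).
\end{equation}
If $U$ contains exactly two $a_j$, the lift is a non-separating simple loop. So \eqref{eq:cut} is a period $A$ with $\hat A$ primitive. If $U$ contains exactly one $a_j$, the images of the two ends of the lift are symmetric about the image of that branch point.

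Put $\xi_b=t-\Re(\bar b\zeta)$ for $|b|=1$. If $U$ contains exactly three $a_j$, its preimage in $M_a$ is a torus with one hole. The homology of this torus, together with a boundary circle of $M_a$, gives a basis of $H_1(M_a,\Z)$. So there is a unique $\xi\in\Gamma_a^*$ with $\xi(P)=1$ that vanishes on all periods over $U$. We call it the \emph{form of the triple}.

\begin{lemma}\label{lm:triple}
If $b_1=b_2=b_3=b$, then $|b|=1$, $b_4=-b$, and the forms $\xi_k$ of the triple converge to $\xi_b$.
\end{lemma}

\begin{proof}
The first two assertions hold because $\mu_\infty$ has barycenter $0$. Let $U=\overline{\D}\cap\{|z-b|\le1\}$. A positive multiple of $\xi_k(\Phi)$ equals $p_k(z)\omega$, where $p_k$ is a polynomial of degree at most two and of norm $1$. We may assume $p_k\to p$.

The function $h_k=\Re\int p_k\omega$ is single valued and harmonic over $U$, and its normal derivative vanishes over the unit circle. So it attains its maximum over the arc $|z-b|=1$. We normalize this maximum to be $0$. The cover has two separate sheets over the complement in $U$ of a small disc about $b$. On the sheet that contains the maximum point, a subsequence of $h_k$ converges to a function
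\[
h=\Re\int\frac{\kappa\,p(z)\,dz}{(z-b)^3(z+b)}\le0\qquad\text{on }U\setminus\{b\},
\]
where $\kappa\neq0$. By reflection, $h\le0$ on a punctured neighborhood of $b$. So the integrand has at most a simple pole at $b$, and $p$ is a multiple of $(z-b)^2$. Since $\xi_b(\Phi)=-\frac12C\bar b(z-b)^2\omega$ and $\xi_k(P)=\xi_b(P)=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:limits}
Consider normalized data whose lattices have bases $(P,v_1^k,v_2^k)$ converging to a basis of a lattice $\Gamma$. For $A\in\Gamma$, let $A_k$ be the vector with the same coordinates in the $k$-th basis. Suppose the $b_j$ are not four distinct points of $\D$. Then, for a subsequence, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $P=e_1+e_2+e_3+e_4$, where each $e_j$ is null or zero, and $P$, $e_1+e_2$, $e_2+e_3$ form a basis of $\Gamma$.
\item There is a null $A\in\Gamma$ such that $\hat A$ is primitive, $P-A$ is causal, and $A_k$ or $P-A_k$ is spacelike.
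\item Three of the $b_j$ equal $b$, and $\xi_k\to\xi_b\in\Gamma^*$. If a primitive vector $A\in\Gamma$ is a positive multiple of $(1,b)$, then $A_k$ is spacelike.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)}, $P$ is decomposable in $\Gamma$.
\end{lemma}

Case (i) describes a tiling of the plane by projected null polygons, of the kind used in \cite{AF}.

\begin{proof}
As $|T|$ is bounded, some $|b_j|=1$. If two $b_j$ coincided in $\D$, then \eqref{eq:cut} would give non-zero periods tending to $0$, which is impossible. Three cases remain.

\emph{The $b_j$ are distinct.} Cut $\overline{\D}$ into four curvilinear sectors $U_1,\dots,U_4$, in cyclic order, each containing one $b_j$. Let $e_j$ be the limit of \eqref{eq:cut} for $U_j$. The lifts of $\partial(U_1\cup U_2)$ and $\partial(U_2\cup U_3)$ have intersection number $\pm1$, so their periods form a basis together with $P$. These periods tend to $e_1+e_2$ and $e_2+e_3$. This is (i).

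\emph{Exactly two of the $b_j$ equal some $b$.} Say $b_1=b_2=b$. By \eqref{eq:cut}, $A=\mu_\infty(\{b\})(1,b)$ belongs to $\Gamma$, and $\hat A$ is primitive. So $A$ is null and $P-A$ is causal. Assume that (ii) fails. By Lemma~\ref{lm:gap}, every line parallel to $\hat A$ then meets a limit of closed holes. In particular, the limit $\Delta$ of $\overline H$ is not a segment parallel to $\hat A$. So it is a triangle, and the null polygon has three edges $A,e_3,e_4$, which we number in this order together with $b_3,b_4$.

We take the branch point over $a_3$ as the base point of $f$. By \eqref{eq:cut}, the origin is then the midpoint of the edge $e_3$. The triangles $\pm\Delta+\Z\hat A$ tile a strip parallel to $\hat A$, whose translates by $\hat\Gamma$ cover the plane. Hence $2|\Delta|\ge|\C/\hat\Gamma|$. Equality holds because the holes are disjoint, so these translates tile the plane. Consequently, each boundary line of the strip contains points of $\frac12\hat\Gamma$, at spacing $|\hat A|/2$. One of them, say $\zeta_0$, is interior to the edge $\hat A$ of $\Delta$.

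Only the limit holes $\Delta$ and $2\zeta_0-\Delta$ touch $\zeta_0$. So, for large $k$, the corresponding point of $\frac12\hat\Gamma_a$ is joined to $\partial H$ by a segment outside the holes whose length tends to $0$. Lift this segment to the surface, starting on $\gamma$. By Lemma~\ref{lm:graph} its other end lies in $\frac12\Gamma_a$. Since the surface has slope less than $1$, in the limit we get a point $-\frac12e_3-sA\in\frac12\Gamma$ on the edge $A$. Thus $e_3+s'A\in\Gamma$ for some $s'\in[0,1)$. Put $e_1=(1-s')A$ and $e_2=s'A$. The determinant of $P$, $A$, $e_2+e_3$ is $\pm2|\Delta|$, so these vectors form a basis and (i) holds.

\emph{Three of the $b_j$ equal $b$.} Lemma~\ref{lm:triple} gives $\xi_k\to\xi_b$, so $\xi_b\in\Gamma^*$. Let $A$ be as in (iii). Then $\hat A$ is primitive, because $\xi_b(A)=0$ and $\xi_b(P)=1$. Also $\xi_k(A_k)=0$ for large $k$. The holes converge to segments parallel to $\hat A$. So there is a line parallel to $\hat A_k$ whose distance from the holes is bounded below.

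We claim that the corresponding loop lies over the set $U$ from the proof of Lemma~\ref{lm:triple}. It is enough to join each $z\notin U$ to the unit circle by a path with $\int|\Phi|=O(C)$. This is clear away from $b_4$. Near $b_4$, put $r=|z-a_4|$ and $\epsilon=1-|a_4|$. Then $|w|^2$ is at least a positive constant times $r\max(r,\epsilon)$. So we may move away from $a_4$ until $r\ge\epsilon$, and then follow a circle about $a_4$.

Thus $\xi_k$ vanishes on the period $A_k+jP$ of the loop. Hence $j=0$, and $A_k$ is spacelike by Lemma~\ref{lm:gap}.
\end{proof}

\begin{lemma}\label{lm:small}
If $\epsilon>0$ is small, the lattice $\Z\times\epsilon\Z^2$ with $P=(1,0,0)$ is not realized.
\end{lemma}

\begin{proof}
Suppose there are such data with $\epsilon\to0$. The area of $H$ tends to $0$. Hence $C\to0$, and after a rotation $\mu_\infty=\frac12(\delta_1+\delta_{-1})$. All periods have integer height.

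Three $b_j$ cannot coincide. Indeed, the horizontal part of $\xi_k$ is zero or has norm at least $1/\epsilon$, contrary to Lemma~\ref{lm:triple}. Suppose exactly two $b_j$ equal some point of the unit circle. In \eqref{eq:cut} we then have $\mu(I)/C\to\infty$ and $\lim\mu(I)\le\frac12$, so a period has height strictly between $0$ and $1$. If the $b_j$ are distinct, two adjacent sectors give a period whose height tends to $\frac12$.

So $b_1=b_2=b\in\D$ and $\{b_3,b_4\}=\{\pm1\}$. A small circle about $b$ lifts to a loop whose image in $T$ has length $O(C)$. Let $v$ be its period. Near this circle, the $y$-component of $\Phi/C$ converges to $\pm dz/\bigl(2i(z-b)(1-\bar bz)\bigr)$. So the $y$-component of $v/C$ tends to $\pm\pi/(1-|b|^2)$, and the angle between $\hat v$ and the $x$-axis is bounded below. The lifts of the loop to $\C$ stay within $O(C)$ of a family of lines parallel to $\hat v$, with spacing $|T|/|\hat v|\le\epsilon$. These lifts miss $H$. This is impossible, since $H$ converges to a segment of length $\frac12$ parallel to the $x$-axis.
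\end{proof}

\section{Proof of the existence criteria}\label{sec:degree}
It remains to prove Proposition~\ref{pr:key}. We first set up the period map and compute its degree in four lemmas.

A \emph{marking} of $(\Gamma,P)$ is a positively oriented basis $(P,v_1,v_2)$ of $\Gamma$. To it we attach the open ellipse
\[
E=\{(\xi(v_1),\xi(v_2))\,;\,\xi\text{ is a timelike form},\ \xi(P)=1\}\subset\R^2 .
\]
This identifies the marked pairs, up to $SO^+(2,1)$ and dilations, with the space $\mathcal E$ of all ellipses. The number of lattice points in $E$ is $\nu(P)$. A vector $A\in\Gamma$ becomes an affine function on $\R^2$ with integer coefficients, and $P$ becomes the constant $1$. The vector $A$ is causal if and only if $A>0$ on $E$, and spacelike if and only if its zero line meets $E$.

Write $E=\{q>0\}$, where $q$ is a quadratic polynomial whose quadratic part has trace $-1$. Then $\mathcal E$ is open in a five-dimensional affine space. The \emph{walls} $\mathcal W_\eta=\{q(\eta)=0\}$, $\eta\in\Z^2$, are a locally finite family of rational hyperplanes in $\mathcal E$. Rational lattices give rational points of $\mathcal E$. The vector $P$ is indecomposable if and only if $E$ lies in no strip $\{0<A<1\}$ with $A\in\Gamma$. Such ellipses form an open set $\mathcal E_0$, which includes every ellipse containing a lattice point.

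The sets $a$ together with a marking of $(\Gamma_a,P_a)$ form a covering space of the complex manifold of four-point subsets of $\D$. The connected group $\operatorname{Aut}(\D)$ acts on this space freely and properly. The quotient $\mathcal M$ is an oriented 5-manifold, and we obtain a smooth map
\[
\Pi:\mathcal M\to\mathcal E .
\]
The group $\mathcal G=SL(2,\Z)\ltimes\Z^2$ changes markings. It preserves the orientations of both spaces and commutes with $\Pi$.

We call $E$ \emph{proper} if $\Pi$ is proper over a neighborhood of $E$. The mapping degree $\deg E$ is then defined. It is locally constant and $\mathcal G$-invariant, and $E\in\Pi(\mathcal M)$ if $\deg E\ne0$. Lemma~\ref{lm:limits} applies to a subsequence of any divergent sequence in $\mathcal M$ whose image converges. In particular, every $E\in\mathcal E_0$ that lies on no wall is proper.

Let $E_r$ be the disc with center $(\frac12,\frac12)$ and radius $r$.

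\begin{lemma}\label{lm:odd}
If $r>\sqrt2/4$ and $E_r$ is proper, then $\deg E_r$ is odd.
\end{lemma}

\begin{proof}
We use a standard congruence of Borsuk type. Let a smooth proper map between manifolds of equal dimension commute with involutions, and suppose that all components of the two fixed sets have the same dimension. Then, at a fixed value, its degree is congruent modulo $2$ to that of its restriction to the fixed sets. To see this, take a regular value of the restriction. At its finitely many fixed preimages, an equivariant perturbation makes the derivative invertible on the $(-1)$-eigenspaces. The other preimages then lie in a compact set where the action is free. A second equivariant perturbation makes them regular, and they occur in pairs.

Let $\sigma\in\mathcal G$ be the quarter turn about $(\frac12,\frac12)$. In $\mathcal E$, the fixed set of $\sigma^2$ consists of the ellipses with this center, and the fixed set of $\sigma$ is $\{E_r\}_{r>0}$. At a point of $\mathcal M$ fixed by $\sigma^2$, the set $a$ is invariant under a half turn of $\D$. So we may take $a=\{\pm a_1,\pm a_2\}$, and all nearby sets of this form give fixed points. Thus both fixed sets of $\sigma^2$ have dimension three. Likewise, at a point fixed by $\sigma$ we may take $a=\{\pm s,\pm is\}$ with $0<s<1$. This is the family of \cite{FRUYY}.

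For this $a$, take the four congruent sectors $U_j$ centered on the points of $a$, and let $A_j$ be the period \eqref{eq:cut} of $U_j\cup U_{j+1}$. The quarter turn about the $t$-axis takes $A_j$ to $A_{j+1}$, and $A_1+A_3=P$. So the marking $(P,A_1,A_2)$ gives a point of $\mathcal M$ with stabilizer $\langle\sigma\rangle$. Its image is $E_{r(s)}$, where $r(s)=|\hat A_1|=|T|^{1/2}$. As $\langle\sigma\rangle$ is its own normalizer in $\mathcal G$, it is the only fixed point with this $s$. By Section~\ref{sec:limits}, $r(s)\to\infty$ as $s\to0$. By \eqref{eq:cut}, $r(s)\to|1+i|/4$ as $s\to1$. So the map $s\mapsto r(s)$ has odd degree at $r$. Now apply the congruence to $\sigma^2$, and then to $\sigma$ on the fixed sets of $\sigma^2$.
\end{proof}

\begin{lemma}\label{lm:local}
Let $E^0\in\mathcal E_0$ be rational, and let $\eta_1,\dots,\eta_m$ be the lattice points on its boundary. There are integers $d,J_1,\dots,J_m$ such that
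\[
\deg E=d+\sum_{\eta_i\in E}J_i
\]
for all $E$ near $E^0$ that lie on no wall. If $d\ne0$, then $E^0\in\Pi(\mathcal M)$.
\end{lemma}

\begin{proof}
A divergent sequence whose images $E^k$ tend to $E^0$ has a subsequence of type (iii), and $\xi_b$ corresponds to some $\eta_i$. The tangent line of $E^0$ at $\eta_i$ is rational. So it is the zero line of a primitive $A\in\Gamma$ that is a positive multiple of $(1,b)$. By (iii), this line meets $E^k$. Hence
\begin{equation}\label{eq:inside}
\text{no divergent sequence has images $E^k\subset E^0$ with $E^k\to E^0$.}
\end{equation}
In particular $\Pi^{-1}(E^0)$ is compact. Let $V$ be a relatively compact open neighborhood of it. Let $\mathcal U\subset\mathcal E_0$ be a convex neighborhood of $E^0$ that misses $\Pi(\partial V)$ and all walls other than the $\mathcal W_{\eta_i}$. Then $V\cap\Pi^{-1}(\mathcal U)\to\mathcal U$ is proper. We let $d$ be its degree.

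Put $V'=\Pi^{-1}(\mathcal U)\setminus V$. A sequence in $V'$ whose images tend to $E^0$ diverges. So, if $\mathcal U$ is small, each point of $V'$ has the following properties. In its normalized data, three $a_j$ lie within $1/10$ of a point $b$ of the unit circle, and the fourth lies within $1/10$ of $-b$. Moreover, the form of this triple corresponds to one of the $\eta_i$. The index $i$ is locally constant, and it divides $V'$ into open and closed sets $V_i$.

By Lemma~\ref{lm:limits}, $\Pi|_{V_i}$ is proper over $\mathcal U\setminus\mathcal W_{\eta_i}$. So it has a constant degree on each side of this wall. By \eqref{eq:inside}, the degree is zero on the side where $\eta_i\notin\overline E$. We let $J_i$ be the degree on the other side.
\end{proof}

\begin{lemma}\label{lm:count}
There is an odd integer $J$ with the following property. If $E$ lies on no wall and contains exactly $\nu\ge1$ lattice points, then $\deg E=J(\nu-1)$.
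\end{lemma}

\begin{proof}
We may assume that $E$ belongs to the convex set $\mathcal C\subset\mathcal E_0$ of ellipses that contain $0$. For $\eta\ne0$, the other walls cut the convex set $\mathcal W_\eta\cap\mathcal C$ into cells. Across each cell the degree jumps by a constant as $\eta$ enters the ellipse. Two adjacent cells have a rational point in the interior of their common face. By Lemma~\ref{lm:local} at that point, their jumps agree. So the jump is a number $J_\eta$ that depends only on $\eta$.

By $SL(2,\Z)$-invariance, $J_\eta$ has the same value $J$ for all primitive $\eta$. If $\eta=k\eta_0$ with $\eta_0$ primitive and $k\ge2$, the ellipses in $\mathcal W_\eta\cap\mathcal C$ contain $(k-1)\eta_0$. Translating this point to $0$ shows that $J_\eta=J$ as well.

The ellipses in $\mathcal C$ whose closure contains no other lattice point form a convex set. It includes the disc of radius $\epsilon$ about $0$, which corresponds to $\Z\times\epsilon\Z^2$. By Lemma~\ref{lm:small}, the degree on this set is zero. Following a generic segment from there to $E$, we obtain the formula. Finally, for $r$ slightly larger than $1/\sqrt2$, the degree $\deg E_r=3J$ is odd by Lemma~\ref{lm:odd}.
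\end{proof}

\begin{lemma}\label{lm:empty}
If $E\in\mathcal E_0$ and $\overline E\cap\Z^2=\emptyset$, then $\deg E$ is odd.
\end{lemma}

\begin{proof}
We enlarge $E$ as in Delaunay's method of the empty sphere. While there are at most two lattice points on the boundary, choose an affine function $l\ne0$ vanishing at them. Replace $q$ by $q+sl^2$, and increase $s$ until another lattice point appears on the boundary. This happens before the ellipse degenerates. Otherwise $E$ would lie in a strip or a parabolic region without lattice points. But a parabolic region always contains lattice points, and a strip without them lies in some $\{0<A<1\}$.

We end with an ellipse that has no lattice points inside and at least three on its boundary. Three of these span a triangle with no other lattice points. Using $\mathcal G$, we may take them to be $(0,0)$, $(1,0)$, $(0,1)$. The ellipses through these points that contain no lattice point are exactly those with
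\[
q=c_1x(1-x)+c_2y(1-y)+c_3(x+y)(1-x-y),
\]
where $c_i\ge0$ and at most one $c_i$ vanishes. This is seen by evaluating $q$ at $(-1,1)$, $(1,-1)$ and $(1,1)$. These ellipses form a connected set containing $E_{1/\sqrt2}$. None lies in a strip $\{0<A<1\}$, since two of the three points would then lie on the same boundary line of the strip.

So a path of ellipses in $\mathcal E_0$, none containing a lattice point, joins $E$ to $E_{1/\sqrt2}$. Shrinking them slightly about their centers gives a path of proper ellipses. Now apply Lemma~\ref{lm:odd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $E^0$ be the ellipse of a marking of $(\Gamma,P)$. In cases (a) and (b) we have $E^0\in\mathcal E_0$. By Lemmas~\ref{lm:count} and \ref{lm:empty}, a slightly shrunken copy of $E^0$ has non-zero degree. If $E^0$ lies on no wall, this is $\deg E^0$. If $E^0$ is rational, it is the number $d$ of Lemma~\ref{lm:local}. In both cases $E^0\in\Pi(\mathcal M)$.

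In case (c) we use the marking $(P,n_1,n_2)$, exchanging $n_1$ and $n_2$ if necessary. Then $n_1,n_2,Y$ become the functions $x$, $y$, $1-x-y$. So $E^0$ belongs to the set $\mathcal F$ of ellipses in the unit square that are tangent to both axes and meet the line $x+y=1$. If we write $Q$ as in \eqref{eq:normal} with $Y$ in place of $X$, then $\mathcal F$ is given by
\[
\alpha,\beta>0,\qquad \alpha\beta<c\le\alpha\beta+\min(\alpha,\beta).
\]
So $\mathcal F$ is path connected. It contains $E_{1/2}$.

Let $E\in\mathcal F$, and let $A=rx+sy+k$ be an integral affine function, with $r,s$ coprime and $0<A<1$ on $E$. We claim that $A$ is one of $x$, $y$, $1-x$, $1-y$. Replacing $A$ by $1-A$, we may assume $k\le0$. Evaluating $A$ at the two points of tangency gives $r,s\ge0$, and even $r,s\ge1-k$ if $k<0$. But $r,s\ge1-k$ would give $A\ge1$ where $E$ meets $x+y=1$. So $k=0$ and $rs=0$, which proves the claim.

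Next, suppose that $E^k\to E\in\mathcal F$ and that each $\overline{E^k}$ lies in the open unit square. We show that no sequence in $\mathcal M$ with images $E^k$ diverges, by excluding the three cases of Lemma~\ref{lm:limits}. Case (iii) is excluded because $\partial E$ has no lattice points. Case (ii) is excluded by the claim, because $x$, $y$, $1-x$, $1-y$ are positive on $E^k$. In case (i), the claim shows that the four sums $e_j+e_{j+1}$ are $x$, $y$, $1-x$, $1-y$. After renumbering, $n_1=e_1+e_2$ and $n_2=e_2+e_3$. As $n_1$ and $n_2$ are independent null vectors, $e_2=0$. Then $Y=e_4$ is not spacelike, a contradiction.

Take a path in $\mathcal F$ from $E_{1/2}$ to $E^0$, and shrink its ellipses about their centers by the factor $1-\epsilon$. By the previous paragraph and a diagonal argument, all ellipses of the new path are proper when $\epsilon$ is small. They have odd degree by Lemma~\ref{lm:odd}. So the shrunken copies of $E^0$ have preimages. Again by the previous paragraph, a subsequence of these preimages converges as $\epsilon\to0$. Hence $E^0\in\Pi(\mathcal M)$.
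\end{proof}

\end{document}
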